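\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calo}{\mathfrak{o}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\Diff}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Determinant groups of local hermitian lattices via Pfaffians}
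\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of M.~Kirschmer's theorem on the determinants of the automorphisms of a hermitian lattice over a local field.
It needs no classification of lattices or of quadratic extensions, and it is the same in every residue characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A hermitian space over a number field is determined by its completions, but a lattice in such a space usually is not.
The lattices that agree with a given lattice $L$ at every place up to isometry form its genus.
To list the isometry classes in a genus, one first divides it into special genera.
These can then be handled by strong approximation or by Kneser's neighbour method, see \cite{Schiemann}.

G.~Shimura \cite{Shimura} reduced the first step to a local question: which elements of norm one occur as determinants of automorphisms of a completion of $L$?
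He answered it away from the ramified dyadic places, and M.~Kirschmer \cite[Theorem~3.7]{Kirschmer} answered it in general.
All units of norm one occur, except for certain sums of hyperbolic planes at ramified places, where one gets a subgroup of index two.

Kirschmer's proof starts from the two normal forms for ramified quadratic extensions and from a decomposition of $L$ into modular lattices.
It identifies the exceptional lattices by classification results of R.~Jacobowitz \cite{Jacobowitz} in the non-dyadic case and of A.~A.~Johnson \cite{Johnson} in the dyadic case.
An exceptional lattice is then made modular by iterating a transformation in the style of Watson and Gerstein, so that it becomes a symplectic module modulo the different.
S.~Brandhorst and T.~Hofmann \cite{BH} point out that a second proof follows from their theorem on generators of local unitary groups.
That theorem rests on Jacobowitz' classification and a case analysis of Jordan splittings.

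This note proves the full result, stated as Theorem~\ref{main}, without normal forms, classification results, lattice transformations or generators.
Two short computations take their place.
If one particular quasi-reflection fails to preserve $L$, then the two roots of a polynomial $t^2+t+c$ give a hyperbolic plane that splits $L$ (Proposition~\ref{split}).
Conversely, a quotient of two Pfaffians controls the determinants on an exceptional lattice, whether it is modular or not (Proposition~\ref{pfaff}).
Beyond basic facts on discrete valuations, we only use Hilbert~90, the lemmas of Hensel and Gauss, and the two standard identities for the Pfaffian.

The use of quasi-reflections is taken from \cite{Kirschmer}, and so is the idea that the obstruction is symplectic and visible modulo the different.
In particular, Lemmas~\ref{units} and~\ref{lower} are essentially contained in \cite[Sections~2 and~3]{Kirschmer}; we prove them in full.
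Finding isotropic vectors by Hensel's lemma is a standard technique, and the quotient of Pfaffians is a form of the classical Pfaffian characteristic polynomial, cf.~\cite[\S 2]{KMRT}.
Section~2 fixes the notation, Section~3 contains the proof and Section~4 recalls the application to special genera.

\section{Hermitian spaces and their lattices}

Throughout, $K$ is the quotient field of a Dedekind ring $\calo$, and $E$ is either a separable quadratic field extension of $K$ or the algebra $K \times K$.
The characteristic of $K$ is arbitrary.
We write $\alpha \mapsto \ol{\alpha}$ for the non-trivial automorphism of $E$ over $K$ and put $\Tr(\alpha) = \alpha + \ol{\alpha}$ and $\Nr(\alpha) = \alpha\ol{\alpha}$.
The integral closure of $\calo$ in $E$ is called $\calO$.
Its different $\Diff$ is the inverse of the fractional ideal $\{\alpha \in E \mid \Tr(\alpha\calO) \subseteq \calo\}$.

Let $V$ be a free $E$-module of rank $m \ge 1$ with a non-degenerate hermitian form $\Phi$, linear in the first argument, and put $Q(x) = \Phi(x,x) \in K$.
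A lattice in $V$ is a finitely generated $\calO$-submodule $L$ that spans $V$.
The isometries of $V$ that map $L$ onto itself form the group $\Aut(L)$.
We want to compare the groups
\begin{align*}
\calE(L) &= \{\det(\varphi) \mid \varphi \in \Aut(L)\}, \\
\calE_0 &= \{\delta \in \calO^* \mid \Nr(\delta) = 1\}, \\
\calE_1 &= \{u/\ol{u} \mid u \in \calO^*\}.
\end{align*}
Clearly $\calE_0$ contains the other two.

If $Q(x) \ne 0$ and $\delta \in \calE_0$, the quasi-reflection
\[ y \mapsto y + (\delta-1)\frac{\Phi(y,x)}{Q(x)}\,x \]
multiplies $x$ by $\delta$ and fixes $x^\perp$ pointwise.
So it is an isometry of determinant $\delta$.
As $\delta$ is a unit, it lies in $\Aut(L)$ as soon as it maps $L$ into $L$.
For $x \in L$ we obtain
\begin{equation}\label{eq:refl}
(\delta-1)\,\Phi(L,x) \subseteq Q(x)\calO \quad\Longrightarrow\quad \delta \in \calE(L).
\end{equation}

A square matrix $A$ is alternating if $A^T = -A$ and its diagonal vanishes.
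If it is also invertible, its size is even.
The Pfaffian of an alternating matrix $A$ of even size is a polynomial with integer coefficients in the entries of $A$.
Over any commutative ring, and for any square matrix $g$ of the same size, it satisfies
\begin{equation}\label{eq:pf}
\Pf(A)^2 = \det(A) \quad\mbox{and}\quad \Pf(g^T A g) = \det(g)\Pf(A),
\end{equation}
see \cite[Chapter~XV, \S 9]{Lang}.

\section{Hermitian lattices over complete valuation rings}

In this section $\calo$ is a complete discrete valuation ring with maximal ideal $\frakp$, and $L$ is a lattice in $V$.
We call $E/K$ ramified if $E$ is a field and the ramification index is $2$.
In that case $\frakP = \pi\calO$ denotes the maximal ideal of $\calO$, and we put
\[ \Diff = \frakP^e \quad\mbox{and}\quad \eps = \pi/\ol{\pi} \in \calE_0. \]
Further, $H(s)$ then denotes the lattice with Gram matrix
$\left(\begin{smallmatrix} 0 & \alpha \\ \ol{\alpha} & 0 \end{smallmatrix}\right)$, where $\alpha = \pi^s$ and $s \in \Z$.
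Any other generator $\alpha$ of $\frakP^s$ gives an isometric lattice, as one sees by multiplying the first basis vector by a unit.

In all cases $\calO/\calo$ is a free $\calo$-module of rank one, so $\calO = \calo \oplus \calo\theta$ for some $\theta$.
If $E/K$ is ramified, we can and do take $\theta = \pi$.
Put
\[ \omega = \theta - \ol{\theta} \in E^*. \]
Then $\ol{\omega} = -\omega$, and the basis dual to $(1,\theta)$ under the trace form is $(-\ol{\theta}/\omega,\, 1/\omega)$.
Hence
\begin{equation}\label{eq:diff}
\Diff = \omega\calO \quad\mbox{and}\quad \gamma - \ol{\gamma} \in \omega\calO \ \mbox{ for all } \gamma \in \calO.
\end{equation}

\begin{lemma}\label{units}
Every $\delta \in \calE_1$ satisfies $\delta - 1 \in \Diff$.
If $E/K$ is ramified, then $\calE_0 = \calE_1 \cup \eps\calE_1$ and $\eps - 1 = \omega/\ol{\pi} \notin \Diff$.
Otherwise $\calE_0 = \calE_1$.
\end{lemma}
\begin{proof}
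The claims on $\delta - 1$ and $\eps - 1$ follow from \eqref{eq:diff} and $\beta/\ol{\beta} - 1 = (\beta - \ol{\beta})/\ol{\beta}$.
If $E = K \times K$, an element $(a,a^{-1})$ of $\calE_0$ equals $u/\ol{u}$ with $u = (a,1)$.
If $E$ is a field, Hilbert~90 writes an element of $\calE_0$ as $\beta/\ol{\beta}$ with $\beta \in E^*$.
Multiplying $\beta$ by an element of $K^*$, we achieve $\beta \in \calO^*$ or, in the ramified case only, $\beta \in \pi\calO^*$.
\end{proof}

\begin{lemma}\label{lower}
There is a vector $x \in L$ with $Q(x) \ne 0$ such that
\[ Q(L) \subseteq Q(x)\calo \quad\mbox{and}\quad \omega\Phi(L,L) \subseteq Q(x)\calO. \]
Moreover, $\calE_1 \subseteq \calE(L)$.
\end{lemma}
\begin{proof}
The set $Q(L)$ spans a finitely generated $\calo$-submodule $\frakn$ of $K$.
Let $y,z \in L$ and $\alpha = \Phi(y,z)$.
Then $\Tr(\alpha) = Q(y+z) - Q(y) - Q(z)$ lies in $\frakn$.
Replacing $y$ by $\theta y$ gives $\Tr(\theta\alpha) \in \frakn$.
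Therefore
\[ \omega\alpha = \Tr(\theta\alpha) - \ol{\theta}\,\Tr(\alpha) \in \frakn\calO. \]
In particular $\frakn \ne 0$, and any $x \in L$ for which $Q(x)$ has least valuation will do.
The last claim now follows from Lemma~\ref{units} and \eqref{eq:refl}.
\end{proof}

So all that is left is to decide, for ramified $E/K$, whether the single element $\eps$ lies in $\calE(L)$.
The next two propositions do this.

\begin{proposition}\label{split}
Let $E/K$ be ramified and $\eps \notin \calE(L)$.
Then $L$ is an orthogonal sum of lattices $H(s)$ with $s \equiv e \pmod 2$.
\end{proposition}
\begin{proof}
Take $x$ as in Lemma~\ref{lower}.
Scaling $\Phi$ by an element of $K^*$ changes neither $\Aut(L)$ nor the parity of $s$ in a summand $H(s)$.
So we may assume $Q(x) = 1$.
Then $Q$ and $\omega\Phi$ are integral on $L$.

Since $\eps \notin \calE(L)$ and $\eps - 1 = \omega/\ol{\pi}$, the implication \eqref{eq:refl} shows that $\omega\Phi(y,x)$ is a unit for some $y \in L$.
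We scale $y$ such that $\omega\Phi(y,x) = 1$.
As $\Tr(\pi/\omega) = 1$, we get
\[ Q(\pi y + t x) = t^2 + t + \Nr(\pi)Q(y) \quad\mbox{for all } t \in K. \]
Modulo $\frakp$ this polynomial is $t(t+1)$.
By Hensel's lemma it has roots $t_0 \in \frakp \subseteq \frakP^2$ and $t_1 \in -1 + \frakp$.
Thus
\[ v = y + \pi^{-1}t_0\,x \quad\mbox{and}\quad w = \pi y + t_1 x \]
are vectors in $L$ with $Q(v) = Q(w) = 0$.
They are congruent to $y$ and $-x$ modulo $\frakP L$, whence $\omega\Phi(v,w) \equiv -1 \pmod{\frakP}$.
So $P = \calO v \oplus \calO w$ is isometric to $H(-e)$, and for each $z \in L$ the orthogonal projection
\[ \frac{\Phi(z,w)}{\Phi(v,w)}\,v + \frac{\Phi(z,v)}{\Phi(w,v)}\,w \]
of $z$ to $Ev \oplus Ew$ lies in $P$.
This means that $L = P \perp L'$ with $L' = L \cap P^\perp$.
If $L' \ne 0$, then $\eps \notin \calE(L')$, because automorphisms of $L'$ extend by the identity on $P$.
Induction on the rank finishes the proof.
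\end{proof}

\begin{proposition}\label{pfaff}
Let $E/K$ be ramified and let $L$ have a basis with an alternating Gram matrix $G$.
Then $\calE(L) \subseteq 1 + \Diff$, and so $\eps \notin \calE(L)$.
\end{proposition}
\begin{proof}
An automorphism of $L$ is given by a matrix $g \in \GL_m(\calO)$ with $g^T G \ol{g} = G$.
By \eqref{eq:diff} we can write $\ol{g}^{\,-1}g = I + \omega Y$ with $Y \in \calO^{m \times m}$.
Then
\[ g^T G g = G\,\ol{g}^{\,-1} g = G + \omega\, GY. \]
Since $g^TGg$ and $G$ are alternating, so is $GY$.
Hence we can form the polynomial
\[ f(t) = \frac{\Pf(G + t\,GY)}{\Pf(G)} \in E[t]. \]
By \eqref{eq:pf} its square is $\det(I + tY) \in \calO[t]$.
By Gauss' lemma the least valuation of a coefficient of $f^2$ is twice that of $f$.
So $f \in \calO[t]$, and \eqref{eq:pf} yields
\[ \det(g) = f(\omega) \equiv f(0) = 1 \pmod{\omega\calO}. \]
Finally, $\eps \notin 1 + \Diff$ by Lemma~\ref{units}.
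\end{proof}

Kirschmer's theorem follows at once.

\begin{theorem}[Kirschmer]\label{main}
Call $L$ exceptional if $E/K$ is ramified, $m$ is even and
\[ L \cong H(s_1) \perp \dots \perp H(s_{m/2}) \quad\mbox{with}\quad s_1 \equiv \dots \equiv s_{m/2} \equiv e \pmod 2. \]
Then $\calE(L) = \calE_1$ if $L$ is exceptional, and $\calE(L) = \calE_0$ if it is not.
\end{theorem}
\begin{proof}
We have $\calE_1 \subseteq \calE(L) \subseteq \calE_0$ by Lemma~\ref{lower}.
In view of Lemma~\ref{units}, we may assume that $E/K$ is ramified, and we must show that $\eps \notin \calE(L)$ if and only if $L$ is exceptional.
Proposition~\ref{split} is one direction.
For the other, let $s \equiv e \pmod 2$.
Then $\frakP^s$ has a generator $\alpha \in K^*\omega$.
As $\ol{\alpha} = -\alpha$, the corresponding Gram matrix of $H(s)$ is alternating.
So Proposition~\ref{pfaff} applies to every exceptional lattice.
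\end{proof}

\begin{corollary}\label{alt}
The group $\calE(L)$ differs from $\calE_0$ if and only if $E/K$ is ramified and $L$ has an alternating Gram matrix.
Its index in $\calE_0$ is then $2$.
\end{corollary}
\begin{proof}
We just saw that exceptional lattices have alternating Gram matrices.
Now combine Theorem~\ref{main}, Proposition~\ref{pfaff} and Lemma~\ref{units}.
\end{proof}

\begin{remark}
The residue field of $\calo$ was arbitrary.
If it is imperfect, a field extension $E/K$ can have ramification index $1$ and an inseparable residue extension.
It does not matter for Theorem~\ref{main} whether one calls this case ramified, since then $\calE(L) = \calE_0 = \calE_1$.
\end{remark}

\section{Special genera over number fields}

Now let $E/K$ be a quadratic extension of number fields, let $\calo$ be the ring of integers of $K$ and let $L$ be a lattice of rank at least $2$.
Write $C$ for the class group of $\calO$ and $C_0$ for the subgroup of classes that contain an ideal fixed by conjugation.
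Put
\[ A(L) = \prod_{\frakp} \calE_0(\calO_\frakp)/\calE(L_\frakp), \]
where $\frakp$ runs over the maximal ideals of $\calo$ and $\calE_0(\calO_\frakp)$ is the group $\calE_0$ of the completion at $\frakp$.
Let $R(L)$ be the image in $A(L)$ of the units of $\calO$ of norm one.
According to Shimura \cite[5.24 and 5.28]{Shimura}, in the formulation of \cite[Lemma~4.6]{Kirschmer}, the genus of $L$ consists of
\[ [C:C_0] \cdot [A(L):R(L)] \]
special genera.
By Corollary~\ref{alt} we have $A(L) \cong (\Z/2\Z)^r$, where $r$ counts the ramified primes $\frakp$ at which $L_\frakp$ has an alternating Gram matrix.

\begin{example}
The example in \cite[Section~4]{Kirschmer} has $K = \Q$ and $E = \Q(\alpha)$ with $\alpha^2 = -17$, so that $[C:C_0] = 2$.
The lattice $L$ has a basis $(x,y)$ with $Q(x) = 102$, $Q(y) = 0$ and $\Phi(x,y) = \alpha$.
The Gram matrix of the basis $(x - 3\alpha y,\, y)$ is alternating.
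Hence both ramified primes $2$ and $17$ contribute to $A(L)$, and no local computation is needed to see this.
The units of $\calO$ are $\pm 1$, and $-1 \notin \calE(L_{17})$ by Proposition~\ref{pfaff}.
So $R(L)$ has index $2$ in $A(L)$, and we recover the four special genera found there.
\end{example}

\end{document}
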